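\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\case}[1]{\smallskip\noindent\textit{#1}}
\newcommand{\remark}{\medskip\noindent\textbf{Remark.} }

\title{The Maximum Number of Planar Orientations\\ with Prescribed Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\alpha$-orientation of a planar map gives each vertex $v$ the out-degree
$\alpha(v)$. Felsner and Zickfeld showed that the largest number of
$\alpha$-orientations of a map with $n$ vertices lies between $2.598^n$ and
$3.73^n$. We determine this number exactly for all sufficiently large $n$. It is
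attained by the double wheel, equals twice a trinomial coefficient, and is
asymptotic to $3^{n-3/2}/\sqrt{\pi n}$. We also find all extremal
triangulations and prove the upper bound $2\cdot3^{n-3}$ for every $n\ge3$. As
consequences, the maximum number of Eulerian orientations of a planar map is
$\Theta(3^n/\sqrt n)$, and a triangulation has at most $3^{n-3}$ Schnyder woods.

\medskip\noindent\texttt{AMS Math Subject Classification: 05A16, 05C20, 05C30}
\end{abstract}

\section{Introduction}

A \emph{planar map} is a simple graph drawn in the plane without crossings.
Given an integer $\alpha(v)$ for each vertex $v$ of a map $M$, an
\emph{$\alpha$-orientation} is an orientation in which every $v$ has out-degree
$\alpha(v)$. We write $r_\alpha(M)$ for their number. Eulerian orientations are
the most familiar example. Schnyder woods~\cite{FM}, spanning trees and
bipartite perfect matchings~\cite{F} can be encoded in the same way.

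Felsner and Zickfeld~\cite{FZ} studied the maximum $R(n)$ of $r_\alpha(M)$ over
all maps with $n$ vertices and all $\alpha$. They proved $R(n)\le3.73^n$ using a
spanning forest and a large independent set. They derived the lower bound
$2.598^n$ from Baxter's solution~\cite{B} of the ice model on the triangular
lattice. We know of no later improvement of either bound, although related
problems have seen progress. The bound of~\cite{FZ} for 2-orientations of
quadrangulations was lowered in~\cite{BSV}. Bounds for Eulerian orientations of
regular graphs go back to Schrijver~\cite{Sch}; see~\cite{BS,SVY} for recent
results. An inequality of Ferber, Jain and Zhao~\cite{FJZ} bounds $r_\alpha$ for
graphs with an even number of edge-disjoint spanning trees. It does not give the
sharp bound for triangulations, which essentially consist of three such trees.

The extremal maps turn out to be very different from grids. The \emph{double
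wheel} $D_n$ consists of a cycle on $n-2$ vertices and two \emph{hubs} adjacent
to all of them. The \emph{double fan} $F_n$ consists of a path on $n-2$ vertices
and two hubs adjacent to all of them and to each other. Let $c(k,j)$ be the
coefficient of $x^j$ in $(x+1+x^{-1})^k$, and put
\begin{equation}\label{eq:wn}
 w_n=2\,c(n-2,\;n\bmod 2)=(1+o(1))\,3^{n-2}\sqrt{\frac{3}{\pi n}} .
\end{equation}

\begin{theorem}\label{thm:main}
There are $n_0$ and $\delta>0$ such that $R(n)=w_n$ for all $n\ge n_0$. For these
$n$ the maximum is attained by $D_n$, and it is attained by $F_n$ if and only if
$n$ is odd. Every other triangulation $T$ with $n$ vertices has
$r_\alpha(T)\le(1-\delta)w_n$ for all $\alpha$.
\end{theorem}

We do not compute $n_0$. Some such threshold is necessary, since $R(9)>w_9$. The
table compares our results with the earlier bounds on the respective maxima.

\begin{center}\small
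\begin{tabular}{|l||c|c|}\hline
\textbf{Graph class and orientation type}&\textbf{Bounds in \cite{FZ}}&\textbf{This paper}\\\hline
$\alpha$-orientations on planar maps&$2.598^n$ to $3.73^n$&$w_n$ for large $n$\\\hline
Eulerian orientations&$2.598^n$ to $3.73^n$&$\Theta(3^n/\sqrt n)$; $w_n$ for large even $n$\\\hline
Schnyder woods on triangulations&$2.37^n$ to $3.56^n$&at most $3^{n-3}$\\\hline
\end{tabular}
\end{center}

Several of our tools have predecessors. Removing a vertex by pairing up its
edges is a classical device for Eulerian orientations, see~\cite{Sch,SVY}.
Vertex elimination is used for prescribed out-degrees in~\cite{BEV}. Contracting
an edge that lies in few triangles is familiar from the work of
Mader~\cite{Ma}, and transfer matrices were applied to ice models by
Lieb~\cite{L}. The double wheel is also extremal for the number of 4-colorings
of a triangulation, by a theorem of Seymour~\cite{Se}.

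Section~\ref{sec:count} develops a system of local reductions, deduces the upper
bound $O(3^n/\sqrt n)$, and counts the orientations of $D_n$ and $F_n$.
Section~\ref{sec:hubs} shows that a nearly extremal triangulation has two hubs
and completes the proof of Theorem~\ref{thm:main}. Open problems are collected
in Section~\ref{sec:concl}. Throughout, $C$ denotes absolute constants whose
values may change from line to line.

\section{Counting $\alpha$-Orientations}\label{sec:count}

The reductions create parallel edges, so we work with connected loopless plane
multigraphs $G$. Parallel edges are drawn side by side, and faces and triangles
refer to the underlying simple graph. Let $n$ be the number of vertices and $m$
the number of adjacent pairs. Let $\sigma=|E(G)|-m$ be the number of
\emph{surplus} edges. For two vertices $u,v$, let $j(uv)$ be the number of edges
joining them and $t(uv)$ the number of their common neighbors. Put
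\[
 \Phi(G)=\Big(\frac89\Big)^{n-3}\Big(\frac34\Big)^{m-3},\qquad
 N(G)=n+3\sigma,\qquad \tau(G)=\max_{u\ne v}\big(j(uv)+t(uv)\big).
\]
We set $p_\alpha(G)=r_\alpha(G)/2^{|E(G)|}$ and
$\zeta_\alpha(G)=p_\alpha(G)/\Phi(G)$. Omitting the subscript means taking the
supremum over $\alpha$. A simple triangulation has $\Phi=(3/8)^{n-3}$, so
\begin{equation}\label{eq:tri}
 r_\alpha(T)=8\cdot3^{n-3}\zeta_\alpha(T).
\end{equation}
Adding an edge to a map does not decrease $\max_\alpha r_\alpha$. Hence $R(n)$
is attained by a triangulation for $n\ge3$.

We call $G$ \emph{framed} if its outer face is bounded by a triangle. The
\emph{frame} consists of the three vertices of this triangle and one copy of
each of its edges. The other vertices are \emph{inner}, and an edge is
\emph{inner} if it has an inner endpoint.

We need to allow boundary conditions on the frame. Let $h:\ZZ^3\to[0,1]$. For
$y\in\ZZ^V$, let $H(y)$ be the value of $h$ at the three frame coordinates of
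$y$ if all inner coordinates vanish, and let $H(y)=0$ otherwise. Orient all
edges except the three frame edges uniformly at random, and define
\[
 p^h_\alpha(G)=\mathbb E\,H(\out-\alpha),\qquad
 \zeta^h_\alpha(G)=p^h_\alpha(G)/\Phi(G)\qquad(\alpha\in\ZZ^V).
\]
If $h(y)$ is the probability that a random orientation of the frame has
out-degree vector $-y$, then $\zeta^h_\alpha=\zeta_\alpha$.

\subsection{Local Inequalities}

All inequalities in this subsection come from the following observation. A set
$A$ of random edges has the out-degree generating polynomial
$\prod_{uv\in A}(x_u+x_v)/2$. If all edges at an inner vertex $v$ belong to $A$,
we may extract the coefficient of $x_v^{\alpha(v)}$. A coefficientwise upper
bound on the result gives an upper bound on $p^h_\alpha(G)$. In such a bound
\begin{itemize}\setlength\itemsep{0pt}
\item a monomial factor only changes $\alpha$;
\item a factor $(x_u+x_v)/2$ stands for an edge $uv$;
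\item a factor $\sum_{k\in\ZZ}(x_u/x_v)^k$, with $v$ inner, stands for
identifying $u$ and $v$.
\end{itemize}
The last rule holds because summing $H$ over all transfers between the
coordinates $u$ and $v$ gives the function $H$ of the identified graph. In
particular, deleting a surplus edge does not decrease $\zeta^h$.

A \emph{reduction of weight $\rho$} is an inequality
$\zeta^h_\alpha(G)\le\sum_i\rho_i\zeta^h(G_i)$, valid for all $h$, where
$\rho_i\ge0$, $\sum\rho_i=\rho$, and the $G_i$ are framed and have fewer edges
than $G$. We write $G/e$ for the contraction of $e$ with loops removed, and
$G\setminus e$ for the deletion of all copies of $e$.

\begin{lemma}\label{lem:edge}
Let $e$ be an inner edge of a framed graph $G$. Put $j=j(e)$, $t=t(e)$ and
$c_j=2^{-j}\binom j{\lfloor j/2\rfloor}\le j^{-1/2}$. Then
\begin{align}
\zeta^h(G)&\le\tfrac32\big(\tfrac43\big)^tc_j\,\zeta^h(G/e),\label{eq:contr}\\
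\zeta^h(G)&\le\tfrac38\big(\tfrac43\big)^t\zeta^h(G/e)+\tfrac13\zeta^h(G\setminus e)
 \qquad\text{if }j=2,\ t\ge1.\label{eq:double}
\end{align}
There is a reduction of weight at most $5/6$ in each of the following cases:
$t=0$; $t\le1$ and $j\ge2$; $t\le2$ and $j\ge3$.
\end{lemma}

\begin{proof}
Contraction removes one vertex and $1+t$ adjacent pairs. Thus
$\Phi(G/e)=\frac32(\frac43)^t\Phi(G)$, while
$\Phi(G\setminus e)=\frac43\Phi(G)$. Inequality~\eqref{eq:contr} follows by
bounding every coefficient of $(x_u+x_v)^j/2^j$ by $c_j$. For~\eqref{eq:double}
use
\[
 (1,2,1)\le(\dots,1,1,1,\dots)+(0,1,0).
\]
The graph $G\setminus e$ is connected because $t\ge1$.

If $t=0$, then~\eqref{eq:contr} has weight at most $3/4$. If $t=1$ and $j\ge2$,
delete surplus edges until $j=2$; then~\eqref{eq:double} has weight
$\frac12+\frac13$. If $t\le2$ and $j\ge3$, we may likewise assume $j=3$. Now
$(1,3,3,1)\le(\dots,1,1,1,\dots)+2\,(0,1,1,0)$ gives
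$\zeta^h(G)\le\frac13\zeta^h(G/e)+\frac12\zeta^h(G')$, where $G'$ retains one
copy of $e$.
\end{proof}

The same proof gives~\eqref{eq:contr} for $\zeta$ and any edge of any connected
plane multigraph.

The next lemma handles vertices of degree four. It must have weight exactly
one, since almost all vertices of the double wheel are of this kind.

\begin{lemma}\label{lem:four}
Let $v$ be an inner vertex of degree four with $\alpha(v)=2$, surrounded by four
triangular faces. Suppose that its neighbors form an induced cycle
$u_1u_2u_3u_4$ of inner edges, each with $j=1$ and $t=2$, and that
$t(u_2u_4)=3$. Let $G_i=(G-v)/u_iu_{i+1}$ for $1\le i\le4$. Obtain $G_0$ from
$G-v$ by identifying $u_2$ with $u_4$ and deleting one copy of each of the two
resulting double edges. Then
\[
 \zeta^h_\alpha(G)\le\frac19\zeta^h(G_0)+\frac29\sum_{i=1}^4\zeta^h(G_i).
\]
\end{lemma}

\begin{proof}
Consider the eight edges of the wheel around $v$. Let $\Pi(y)$ count their
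orientations with $\out(v)=2$ and $\out(u_i)=y_i$ for all $i$. It vanishes
unless $0\le y_i\le3$ and $\sum y_i=6$.

Let $f(k,l)$ be the number of orientations of a triangle in which two given
vertices have out-degrees $(k-1,l)$ or $(k,l-1)$. This function is symmetric.
Its nonzero values are
\[
 f(1,2)=3,\qquad f(1,1)=f(2,2)=2,\qquad f(0,2)=f(1,3)=f(0,3)=1 .
\]
Up to rotation and reflection, the possible vectors $y$ are the following.
\begin{center}\small
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|}\hline
$y$&2121&2211&3111&0222&3120&3210&3201&3030&3300\\\hline
$\Pi(y)$&7&6&3&3&2&1&1&1&0\\\hline
$\sum_i f(y_i,y_{i+1})$&12&10&6&6&6&4&2&4&2\\\hline
\end{tabular}
\end{center}
The table shows that
\[
 \Pi(y)\le\mathbf 1\big[y_1,y_3\in\{1,2\}\big]+\frac12\sum_{i=1}^4f(y_i,y_{i+1}).
\]
The first term on the right describes, up to a monomial, the identification of
$u_2$ and $u_4$ together with one edge to each of $u_1$ and $u_3$. The term
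$f(y_3,y_4)$ describes two monomial multiples of the triangle that results from
contracting $u_1u_2$, and the other three terms are analogous. Therefore
\[
 2^8p^h_\alpha(G)\le4p^h(G_0)+8\sum_{i=1}^4p^h(G_i).
\]
Each of the five graphs has two vertices and six adjacent pairs fewer than $G$.
Its value of $\Phi$ is thus $\frac{64}9\Phi(G)$, and the lemma follows.
\end{proof}

A triangle is \emph{empty} if no vertex lies inside it. It is
\emph{octahedral} if exactly three vertices lie inside it and they form an
octahedron with it. We call these three vertices and their edges the
\emph{filling}. Let $x,y,z$ be the variables of the triangle and put
$Q=(x+y)(y+z)(z+x)$.

\begin{lemma}\label{lem:oct}
Let $F$ be an octahedral triangle whose filling has no parallel edges. If
$\alpha=2$ on the three vertices of the filling, then the admissible
orientations of its nine edges have the generating polynomial $3Q+4xyz$.
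Otherwise there are at most $24$ of them.
\end{lemma}

\begin{proof}
Let $\alpha=2$ on the filling. Each of the two cyclic orientations of the
central triangle contributes $Q$. The six transitive ones contribute
$z(x+y)^2+x(y+z)^2+y(z+x)^2=Q+4xyz$. If some vertex has $\alpha\ne2$, orient its
edges first and then those of the other two vertices. This leaves at most
$4\cdot3\cdot2$ choices.
\end{proof}

Let $G'$ be $G$ without the filling, and let $G'+F$ have one more copy of each
edge of $F$. Since $\Phi(G')=2^9\Phi(G)/27$, the two cases of the lemma give
\begin{equation}\label{eq:oct}
 \zeta^h_\alpha(G)\le\tfrac{24}{27}\zeta^h(G'+F)+\tfrac4{27}\zeta^h(G')
 \qquad\text{and}\qquad
 \zeta^h_\alpha(G)\le\tfrac{24}{27}\zeta^h(G'),
\end{equation}
respectively. The first inequality has weight $\kappa:=28/27>1$, and we will
have to recover this excess from the doubled edges.

\subsection{Every Framed Graph is Reducible}

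A framed graph is \emph{terminal} if its frame is empty or octahedral.

\begin{proposition}\label{prop:red}
Let $G$ be framed and not terminal, and let $\alpha$ be given. There is a
reduction with $\tau(G_i)\le15\tau(G)$ for all $i$ that has one of the following
two types, where $\Delta_i=N(G_i)-N(G)$.
\begin{itemize}
\item[(A)] $\sum\rho_i=1$, $|\Delta_i|\le3$ and $\sum\rho_i\Delta_i\ge1/3$.
\item[(B)] For some $j$ with $1\le j\le\tau(G)$ we have
$\sum\rho_i\le\min(80/81,\,5j^{-1/2})$ and $\Delta_i\ge-Cj$.
\end{itemize}
\end{proposition}

\begin{proof}
Each $G_i$ below arises by deletions, at most six edge insertions and at most
one identification. So $\tau(G_i)\le2(\tau(G)+6)+1\le15\tau(G)$. In each case we
assume that no earlier case applies. Outside Case~1, the reductions of type (B)
delete or contract only boundedly many edges, and we take the parameter in (B)
to be~$1$.

\case{Case 1. An inner edge $e$ has $t\le4$ and $j\ge25$.}
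Then~\eqref{eq:contr} has weight at most $\frac{128}{27}j^{-1/2}<\frac{80}{81}$,
and $N(G/e)\ge N(G)-3j$. This is of type (B).

\case{Case 2. An inner edge $e$ has $t\le1$, or has $t=2$ and $j\ge2$.}
Lemma~\ref{lem:edge} gives type (B) unless $(t,j)$ is $(1,1)$ or $(2,2)$.
Contraction changes $\sigma$ by $1+t-j$. So for $(1,1)$,
inequality~\eqref{eq:contr} has weight $1$ and $\Delta_1=2$. For $(2,2)$,
inequality~\eqref{eq:double} has $(\rho_1,\Delta_1)=(\frac23,2)$ and
$(\rho_2,\Delta_2)=(\frac13,-3)$. Both are of type (A).

\smallskip
From now on every inner edge has $t\ge2$, and those with $t=2$ have $j=1$.
Choose a triangle $Z$ with minimal interior among the triangles that are neither
empty nor octahedral. The frame is a candidate, so $Z$ exists. Call an edge
\emph{interior} if it has an endpoint inside $Z$. Every triangle through an
interior edge lies in the disc bounded by $Z$ and differs from $Z$, so it is
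empty or octahedral. The triangles on one side of an edge are nested, and an
octahedral triangle contains only empty ones. Hence interior edges have $t\le4$
and thus $j<25$. The edges of a filling have $t=2$ and $j=1$.

\case{Case 3. There is an octahedral triangle inside $Z$.}
By~\eqref{eq:oct} we may assume that $\alpha=2$ on the fillings of all such
triangles.

Suppose first that two of them share an edge $e$, which is then interior.
Apply~\eqref{eq:oct} to both. Once the fillings are removed, $t(e)=2$. In the
term of weight $(24/27)^2$ we have $j(e)\ge3$, so Lemma~\ref{lem:edge} applies.
The total weight is at most
\[
 \Big(\frac{28}{27}\Big)^2-\frac16\Big(\frac{24}{27}\Big)^2=\frac{688}{729}<\frac{80}{81}.
\]

Otherwise take any octahedral triangle $F=uvw$ inside $Z$, named so that $u$
lies inside $Z$. In $G'+F$ the edges $uv$ and $uw$ have $1\le t\le2$ and
$j\ge2$. Delete surplus copies until $j(uv)=2$ and apply~\eqref{eq:double} to
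$uv$. In the term where $uv$ is deleted we have $t(uw)\le1$, so
Lemma~\ref{lem:edge} applies to $uw$. The total weight is at most
\[
 \frac{24}{27}\Big(\frac23+\frac13\cdot\frac56\Big)+\frac4{27}=\frac{80}{81}.
\]

\case{Case 4. All triangles inside $Z$ are empty.}
Now every interior edge lies in exactly two triangles, both of which are faces,
and has $j=1$. As $G$ is connected, the disc bounded by $Z$ is triangulated.

Suppose that a single vertex $v$ lies inside $Z$, and let $x_1,x_2,x_3$ be the
variables of its neighbors. If $\alpha(v)\notin\{1,2\}$, deleting $v$ is a
reduction of weight at most $1/3$. Otherwise use
\[
 x_1+x_2+x_3=\tfrac12\sum_i(x_i+x_{i+1})\quad\text{or}\quad
 x_1x_2+x_2x_3+x_3x_1=\tfrac12\sum_i(x_i+x_{i+1})x_{i+2}.
\]
This replaces $v$ by a new copy of one of the three edges of $Z$, with
$\rho_i=1/3$ and $\Delta_i=2$. The reduction is of type (A).

Now let $n'\ge2$ vertices lie inside $Z$. Write $d(v)$ for the degree of such a
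vertex and $o(v)$ for its number of neighbors on $Z$. Since all triangles inside
$Z$ are empty, $d(v)\ge4$ and $o(v)\le2$. There are $3n'$ interior edges, so
$\sum_v(d(v)+o(v))=6n'$.

We claim that some $v$ has $d(v)\le5$ and $o(v)\le1$. If not, then
$d(v)+o(v)\ge6$ for all $v$, with strict inequality when $o(v)=1$. So no vertex
has $o(v)=1$. The only neighbors of $Z$ inside $Z$ are then the apexes of the
three faces along its edges. Any two of these apexes are consecutive neighbors
of a vertex of $Z$, so they form a triangle, and this triangle is empty. Thus
$Z$ is octahedral, a contradiction.

The neighbors $u_1,\dots,u_d$ of this vertex $v$ form a cycle of interior edges.
The cycle is induced, because a chord would form a nonempty triangle with $v$.

Let $d=5$. We have $\Phi(G-v)=\frac{128}{27}\Phi(G)$. If
$\alpha(v)\notin\{2,3\}$, deleting $v$ has weight at most
$\frac5{32}\cdot\frac{128}{27}=\frac{20}{27}$. Otherwise the polynomial of $v$
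is the second or third elementary symmetric polynomial, that is,
\[
 \tfrac12\sum_{i}(x_i+x_{i+1})(x_{i+2}+x_{i+4})\quad\text{or}\quad
 \tfrac12\sum_{i}(x_i+x_{i+1})(x_{i+2}+x_{i+4})x_{i+3}.
\]
So $v$ is replaced by a second copy of $u_iu_{i+1}$ and the new edge
$u_{i+2}u_{i+4}$. The five terms have total weight
$\frac5{16}\cdot\frac{32}9=\frac{10}9$. In each of them the doubled edge has
$t=1$, and Lemma~\ref{lem:edge} lowers the weight to at most $\frac{25}{27}$.

Let $d=4$. If $\alpha(v)\ne2$, deleting $v$ has weight at most
$\frac4{16}\cdot\frac{32}9=\frac89$. So let $\alpha(v)=2$. Suppose that both
pairs $u_1,u_3$ and $u_2,u_4$ have a common neighbor outside the wheel around
$v$. By planarity these neighbors coincide, and we obtain an octahedron in the
disc. All its triangles contain interior edges, yet the outermost one is not
empty. This is impossible, so we may assume $t(u_2u_4)=3$ and apply
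Lemma~\ref{lem:four}. There $\Delta_0=-2$ and $\Delta_1=\dots=\Delta_4=1$, which
gives type (A).
\end{proof}

\subsection{An Upper Bound for the Number of $\alpha$-Orientations}

Call $h:\ZZ^3\to[0,1]$ \emph{light} if, for every translate of $h$, the sum of
the coefficients of $3Q+4xyz$ weighted by that translate is at most $27$. If $h$
depends on one coordinate only, this condition reads
\begin{equation}\label{eq:light}
 6h(k-1)+16h(k)+6h(k+1)\le27\qquad\text{for all }k .
\end{equation}

\begin{theorem}\label{thm:const}
Every framed graph satisfies $\zeta^h(G)\le\kappa=28/27$. If $h$ is light, then
$\zeta^h(G)\le1$.
\end{theorem}

\begin{proof}
The reductions of Proposition~\ref{prop:red} have weight at most one. By
induction it suffices to consider terminal graphs, and we may delete their
surplus edges. For the triangle, $\zeta^h\le1$. For the octahedron the claim is
Lemma~\ref{lem:oct}, since $2^9\Phi=27$.
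\end{proof}

\begin{corollary}\label{cor:three}
For $n\ge3$ we have $R(n)\le2\cdot3^{n-3}$. A triangulation with $n$ vertices
has at most $3^{n-3}$ Schnyder woods.
\end{corollary}

\begin{proof}
The polynomial $3Q+4xyz$ has one coefficient $10$ and six coefficients $3$. Let
$h(y)$ be half the number of orientations of the frame with out-degree vector
$-y$. It equals $1$ at one point and is at most $1/2$ elsewhere, so it is light.
For a triangulation $T$ we get
$r_\alpha(T)=2\cdot3^{n-3}\zeta^h_\alpha(T)\le2\cdot3^{n-3}$.

Schnyder woods are in bijection with the orientations of the inner edges in
which all inner vertices have out-degree three~\cite{FM}. For these take $h$ to
be the indicator function of one point, which is light as well.
\end{proof}

The parameter $N$ yields a further polynomial factor. For $\theta\in\{1/2,3/5\}$
there are $\varepsilon_0>0$ and $N_0$ with the following property. Let
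$N=N(G)\ge N_0$, and let the reduction be of type (A), or of type (B) with
$j\le\varepsilon_0N$. Then
\begin{equation}\label{eq:drift}
 N(G_i)\ge N/2\qquad\text{and}\qquad\sum_i\rho_iN(G_i)^{-\theta}\le N^{-\theta}.
\end{equation}
Indeed, for type (A) the sum is at most
$N^{-\theta}(1-\theta/(3N)+O(N^{-2}))$. For type (B) it is at most
$\frac{80}{81}(1-C\varepsilon_0)^{-\theta}N^{-\theta}$.

\begin{theorem}\label{thm:sqrt}
Every connected plane multigraph satisfies $\zeta(G)\le C\,N(G)^{-1/2}$. In
particular, $R(n)=O(3^n/\sqrt n)$.
\end{theorem}

\begin{proof}
Surrounding $G$ by a new triangle, attached by a single edge, changes $\zeta$ by
a constant factor and $N$ by $3$. So let $G$ be framed. We prove the bound by
induction on the number of edges, for a sufficiently large constant.

For bounded $N$ it follows from Theorem~\ref{thm:const}. If $G$ is terminal and
$N$ is large, then some edge has multiplicity $j\ge N/C$, and $p(G)\le c_j$.
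Otherwise apply Proposition~\ref{prop:red}. If the reduction is of type (B) with
$j>\varepsilon_0N$, then $\zeta_\alpha(G)\le5\kappa(\varepsilon_0N)^{-1/2}$ by
Theorem~\ref{thm:const}. In all other cases use~\eqref{eq:drift} and the
induction hypothesis. The bound on $R(n)$ follows from~\eqref{eq:tri}.
\end{proof}

\subsection{A Lower Bound Using Double Wheels}\label{sec:wheel}

Consider a path of $\ell$ vertices, each adjacent to two hubs $a,b$ and each
required to have out-degree two. Attach a further edge of fixed direction at
each end of the path, so that all $\ell$ vertices have degree four. Let the
exponent of $x$ record the contribution to $\out(a)-\out(b)$, and put
$s=x+x^{-1}$. A vertex whose two path edges point the same way along the path
contributes $s$, and any other vertex contributes $1$. The generating function
of the orientations is therefore an entry of
$\left(\begin{smallmatrix}s&1\\1&s\end{smallmatrix}\right)^\ell$, namely one of
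\begin{equation}\label{eq:run}
 g^\pm_\ell(s)=\tfrac12\big((s+1)^\ell\pm(s-1)^\ell\big).
\end{equation}
The coefficients of $g_\ell^+$ and $g_\ell^-$ are the numbers $c(\ell,j)$ with
$j\equiv\ell$ and $j\not\equiv\ell\pmod 2$, respectively.

\begin{proposition}\label{prop:wheel}
Let $\alpha$ range over the functions with value $2$ on all non-hub vertices of
degree four. Then $\max r_\alpha(D_n)=w_n$ for $n\ge5$. For large $n$ we have
$\max r_\alpha(F_n)\le w_n$, with equality if and only if $n$ is odd.
\end{proposition}

\begin{proof}
Put $k=n-2$. The generating function for $D_n$ is the trace $2g_k^+$. Since
$c(k,j)$ decreases with $|j|$, its largest coefficient is $w_n$.

In $F_n$ we may assume $\alpha\in\{1,2\}$ at the two ends of the path. Otherwise
all edges at an end are forced, and we reverse one of them that leads to a hub.
The generating function is then $s\,g_k^\pm$, and both signs occur. Its nonzero
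coefficients have the form $c(k,j-1)+c(k,j+1)$. The largest one is $2c(k,1)$ or
$c(k,0)+c(k,2)$. For even $k$ both are smaller than $2c(k,0)=w_n$. For odd $k$
the first equals $w_n$, and
\[
 2c(k,1)-c(k,0)-c(k,2)=\frac1\pi\int_{-\pi}^{\pi}(1+2\cos\vartheta)^k\cos\vartheta\,(1-\cos\vartheta)\,d\vartheta .
\]
The range $|\vartheta|\le\pi/2$ contributes an exponentially large positive
amount and the rest contributes $O(1)$. So the difference is positive for
large~$k$.
\end{proof}

Laplace's method applied to the analogous integral for $c(k,j)$ gives the
asymptotics in~\eqref{eq:wn}. Together with Theorem~\ref{thm:sqrt} we have shown
$R(n)=\Theta(3^n/\sqrt n)$.

\remark For even $n$, the orientations of $D_n$ counted by $w_n$ are its
Eulerian orientations. Subdividing one edge covers odd $n$. This accounts for
the second row of the table in the introduction.

\section{Counting on Maps with Two Hubs}\label{sec:hubs}

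\subsection{Transfer Matrices}

Let $G$ be a connected plane multigraph and fix $\alpha$. Let $a,b$ be vertices
with $t\ge20$ common neighbors $v_1,\dots,v_t$, listed in cyclic order. The
paths $av_ib$ cut the sphere into $t$ \emph{regions}, and region $i$ lies
between $v_i$ and $v_{i+1}$.

We associate a framed graph $P_i$ with region $i$. It consists of
$a,b,v_i,v_{i+1}$, everything inside the region except edges $ab$, all edges
from $v_{i+1}$ to $a$ and $b$, and a frame $abv_i$. The frame edge $ab$ is drawn
so that $abv_{i+1}$ is a face. Every vertex of $G$ other than $a,b$ is an inner
vertex of exactly one $P_i$. Every edge of $G$ not joining $a$ and $b$ is a
non-frame edge of exactly one $P_i$.

Orient the non-frame edges of $P_i$ at random. Define the matrix $M_i$ by
letting $\Phi(P_i)M_i(k,l)$ be the probability that
\[
 \out(v_i)=k,\qquad\out(v_{i+1})=\alpha(v_{i+1})-l,\qquad
 \out(v)=\alpha(v)\ \text{ for all $v$ inside the region}.
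\]
Multiplying consecutive matrices imposes $\alpha$ at the common neighbor between
the two regions. For nonnegative row vectors $h$ indexed by $\ZZ$ put
\[
 \|h\|=\max\big(\|h\|_\infty,\tfrac5{14}\|h\|_1\big),
\]
and let $\|M\|=\sup\{\|hM\|:h\ge0,\ \|h\|\le1\}$. If $\|h\|\le1$, the left side
of~\eqref{eq:light} is at most $16+6\cdot\frac95<27$, so $h$ is light.

\begin{lemma}\label{lem:norm}
We have $\|M_i\|\le1$ and $\|M_iM_{i+1}\|\le C\,N(P_i)^{-1/2}$. Moreover,
\[
 \tfrac5{14}\|hM_i\|_1\le\tfrac{80}{81}\|h\|\qquad\text{and}\qquad
 \|hM_i\|\le\kappa\|h\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $\|h\|_\infty\le1$, and regard $h$ as a function of the frame coordinate
$v_i$. Put $\eta=1$ if $\|h\|\le1$, and $\eta=\kappa$ otherwise.
Theorem~\ref{thm:const} gives $(hM_i)(l)\le\zeta^h(P_i)\le\eta$.

Summing over $l$ removes the condition at $v_{i+1}$, which amounts to
contracting the edge $av_{i+1}$. Apart from the face $abv_{i+1}$, the triangles
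through this edge are nested. If there are any, first condition on the
orientation inside the largest one and delete its interior. By
Theorem~\ref{thm:const} with the constant function $1$, this costs a factor of
at most $\kappa$ after normalization by $\Phi$. Now $t(av_{i+1})\le2$, so the
contraction multiplies $\Phi$ by at most $8/3$. Hence
$\|hM_i\|_1\le\frac83\kappa\eta$. As
$\frac5{14}\cdot\frac83\kappa=\frac{80}{81}$, this proves all claims except the
bound on $\|M_iM_{i+1}\|$.

For that bound, fix the directions of the frame edges $av_i$ and $bv_i$. This
shows $\Phi(P_i)M_i(k,l)\le4p(P_i/ab)$. In $P_i$ we have $t(ab)=2$, so
Theorem~\ref{thm:sqrt} gives $M_i(k,l)\le C\,N(P_i)^{-1/2}$. Thus
$\|hM_iM_{i+1}\|\le\kappa\|hM_i\|_\infty\le C\,N(P_i)^{-1/2}\|h\|$.
\end{proof}

\begin{lemma}\label{lem:arc}
With $j=j(ab)$ we have
$\displaystyle\zeta_\alpha(G)\le C\,(j+t)^{-1/2}\prod_{i=1}^t\|M_iM_{i+1}\|^{1/4}$.
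\end{lemma}

\begin{proof}
Let $q=\lceil t/2\rceil+2$. Obtain $G'$ from $G$ by deleting $v_2,\dots,v_q$ and
everything inside the regions $1,\dots,q$, except edges $ab$. Conditioning on
the deleted edges gives
\[
 p_\alpha(G)\le p(G')\,\|\mathbf 1M_1\cdots M_q\|_1\prod_{i=1}^q\Phi(P_i),
\]
where $\mathbf1$ is the all-ones vector. We have
$\Phi(G')\prod_{i\le q}\Phi(P_i)=\Phi(G)/2$, because only $v_{q+1}$ and its
adjacencies to $a$ and $b$ are counted twice. The graph $G'$ is connected and
$N(G')\ge(j+t)/4$. By Theorem~\ref{thm:sqrt} and Lemma~\ref{lem:norm},
\[
 \zeta_\alpha(G)\le C\,(j+t)^{-1/2}\|M_2\cdots M_q\| .
\]
The same holds after any cyclic shift of the indices.

Split the $t$ indices into two intervals of size at most $\lceil t/2\rceil$, and
split each interval into two classes of alternate indices. Within one class the
pairs $\{i,i+1\}$ are disjoint, and after a shift they lie in $\{2,\dots,q\}$.
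All $M_i$ have norm at most one, so the class with the smallest product of the
$\|M_iM_{i+1}\|$ gives the claim.
\end{proof}

\subsection{Nearly Extremal Maps Have Two Hubs}

\begin{proposition}\label{prop:hub}
There is $\varepsilon>0$ such that every framed graph with
$\tau(G)\le\varepsilon N(G)$ satisfies $\zeta(G)\le C\,N(G)^{-3/5}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:norm} there is a constant $K\ge3$ such that
$\|M_iM_{i+1}\|\le N(P_i)^{-2/5}$ whenever $N(P_i)\ge K$. Put
$\varepsilon=1/(2K)$ and $\varepsilon'=\min(\varepsilon/30,\varepsilon_0)$. By
Theorem~\ref{thm:const} we may assume that $N=N(G)$ is large.

Suppose first that $\tau(G)\ge\varepsilon'N$, and choose $a,b$ with
$j+t=\tau(G)$. If $t<20$, then $j\ge\varepsilon'N/2$ and
$N(G/ab)\ge N-3j\ge N/2$. So~\eqref{eq:contr} and Theorem~\ref{thm:sqrt} give
$\zeta(G)\le C/N$. If $t\ge20$, let $L$ be the sum of those $N(P_i)$ that are at
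least $K$. Since $\sum_iN(P_i)\ge N-3j$, we have $L\ge N-3j-Kt\ge N/2$. A
product of integers greater than one is at least their sum. Hence
Lemma~\ref{lem:arc} gives
\[
 \zeta(G)\le C\,\tau(G)^{-1/2}L^{-1/10}\le C\,N^{-3/5}.
\]

For $\tau(G)<\varepsilon'N$ we use induction on the number of edges. A terminal
graph has $N\le42\,\tau(G)$, so $G$ is not terminal and
Proposition~\ref{prop:red} applies. As $\tau(G)\le\varepsilon_0N$, we
have~\eqref{eq:drift} with $\theta=3/5$. Moreover
$\tau(G_i)\le15\varepsilon'N\le\varepsilon N(G_i)$, so the induction hypothesis
applies to every $G_i$.
\end{proof}

\subsection{The Extremal Triangulations}

From now on $G=T$ is a simple triangulation. If $ab$ is an edge, its region
contains nothing else, and we call it the \emph{$ab$-region}. Region $i$ is
\emph{trivial} if it consists of the two faces $av_iv_{i+1}$ and $bv_iv_{i+1}$.
A common neighbor lying between two trivial regions is \emph{regular} if its
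value of $\alpha$ is $2$, and \emph{irregular} otherwise. A \emph{defect} is an
irregular vertex, or a region that is neither trivial nor the $ab$-region.

We show that every defect of bounded size loses a constant factor. The main step
is the following lemma.

\begin{lemma}\label{lem:strict}
Let $P$ be a simple triangulation with frame $abv$ in which $v$ has at least two
inner neighbors. Orient the non-frame edges at random. Let $\Phi(P)W(k)$ be the
probability that all inner vertices have the out-degrees prescribed by $\alpha$
and that $\out(v)=k$. Then
\[
 \sup_{h\ge0,\ \|h\|\le1}\ \sum_kh(k)W(k)<1 .
\]
\end{lemma}

\begin{proof}
Let $W_1\ge W_2\ge W_3$ be the three largest values of $W$. The supremum is at
most $W_1+W_2+\frac45W_3$. A function that equals $1$ at two points and $5/6$
elsewhere satisfies~\eqref{eq:light}. So $W_1+W_2+\frac56W_3\le1$ by
Theorem~\ref{thm:const}, and we are done if $W_3>0$. Suppose for a contradiction
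that $W$ has at most two nonzero values and that $\sum_kW(k)\ge1$.

The number of edges leaving a set of inner vertices is determined by $\alpha$.
We claim the following.
\begin{quote}
If $X$ is a nonempty set of inner vertices and at most one edge leaves $X$, then
$X$ is a single vertex and exactly one edge leaves it. The same holds for
entering edges.
\end{quote}
To see this, take a component of $X$ and add to it all components of its
complement that do not contain the frame. Call the resulting set $X'$. Both $X'$
and its complement are connected, and at most one of the $c\ge3$ edges between
them leaves $X'$. Cover these edges by $\lceil c/2\rceil$ pairs. For some pair,
the other $c-2$ edges all enter $X'$. Deleting them leaves a connected framed
graph and multiplies $\Phi$ by $(4/3)^{c-2}$. Theorem~\ref{thm:const} now gives
\[
 \sum_kW(k)\le\lceil c/2\rceil\,(2/3)^{c-2}\kappa .
\]
For $c\ge4$ this is at most $\frac89\kappa<1$. If no edge leaves $X'$, one pair
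suffices and the bound is at most $\frac23\kappa$. Therefore $c=3$ and exactly
one edge leaves $X'$. The three edges form a cycle in the dual, so any two of
them share a face and hence an endpoint. They cross a cut, so they form a star,
and $X'$ is its center. Thus each component of $X$ is a single vertex with one
leaving edge, and there is only one component. This proves the claim.

Take an admissible orientation in which $\out(v)$ is as large as possible. There
is no directed path from $\{a,b\}$ to $v$, since reversing it would increase
$\out(v)$. Let $S_1$ be the set of vertices from which $v$ can be reached. It
contains $v$, avoids $a$ and $b$, and is entered by no edge.

There are no two edge-disjoint directed paths from $v$ to $\{a,b\}$, since
reversing one or both would give $W$ three nonzero values. By Menger's theorem
some set $S_0$ contains $v$, avoids $a$ and $b$, and is left by at most one edge
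$e$.

Put $S=S_0\cap S_1$, $X=S_0\setminus S_1$ and $Y=S_1\setminus S_0$. Only $e$ can
leave $X$, and only $e$ can enter $Y$. It cannot do both, because its tail would
then lie in $X$ and in $S$. By the claim, $X\cup Y$ is either empty or a single
vertex incident to $e$. Every edge entering $S$ comes from $Y$, and every edge
leaving $S$ goes to $X$ or is $e$. So, apart from the frame edges, all edges
between $S$ and its complement end at a single vertex $u\notin S$.

As $v$ has two inner neighbors, $S\ne\{v\}$. But then $\{u,v\}$ separates
$S\setminus\{v\}$ from $a$ or from $b$. This contradicts the 3-connectivity
of~$P$.
\end{proof}

\begin{lemma}\label{lem:defect}
For every $K$ there is $\gamma>0$ such that $\|M_i\|\le1-\gamma$ whenever region
$i$ is a defect with $N(P_i)\le K$. If $v_{i+1}$ is irregular, then
$\|M_iM_{i+1}\|\le8/9$.
\end{lemma}

\begin{proof}
Let region $i$ be a defect. Then $P_i$ is a simple triangulation. If $v_i$ had
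only one inner neighbor in $P_i$, this neighbor would be adjacent to $a$ and
$b$. It would then be $v_{i+1}$, and the region would be trivial. So
Lemma~\ref{lem:strict} applies to every column of $M_i$. Only finitely many
nonzero columns occur when $N(P_i)\le K$. Hence
$\|hM_i\|_\infty\le(1-\gamma)\|h\|$ for some $\gamma$ with $0<\gamma\le1/81$.
Lemma~\ref{lem:norm} takes care of $\|hM_i\|_1$.

For a trivial region only the rows $k=0,1$ are nonzero, and there
$M_i(k,l)=\frac13\binom2{\alpha(v_{i+1})-l-1+k}$. Let $v_{i+1}$ be irregular,
$\|h\|\le1$ and $h'=hM_i$. Then
$h'(0)+h'(1)\le\frac13\binom4{\alpha(v_{i+1})}\le\frac43$. Each of the two
nonzero rows of $M_{i+1}$ has norm $2/3$, so $\|h'M_{i+1}\|\le8/9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be large, and let $T$ be a triangulation with $n$ vertices and
$r_\alpha(T)\ge w_n/2$. All implied constants below are absolute.
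By~\eqref{eq:wn} and~\eqref{eq:tri} we have $\zeta_\alpha(T)=\Omega(n^{-1/2})$.
So Proposition~\ref{prop:hub} provides vertices $a,b$ with $t\ge\varepsilon n-1$
common neighbors.

By Lemma~\ref{lem:arc}, the product $\prod_i\|M_iM_{i+1}\|$ is bounded below by
a positive constant, and each of its factors is at most one. It follows from
Lemma~\ref{lem:norm} that $N(P_i)=O(1)$ for all $i$. It then follows from
Lemma~\ref{lem:defect} that there are $O(1)$ defects, and that each of them
gives a factor of at most $1-\gamma$ for an absolute constant $\gamma>0$.

If there is no defect, then $T$ is $D_n$ or $F_n$ and $\alpha$ is as in
Proposition~\ref{prop:wheel}. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
 r_\alpha(T)\le(1-\gamma+o(1))\,w_n\qquad\text{if there is a defect.}
\end{equation}
In this case the regular vertices form $O(1)$ maximal paths, which we call
\emph{runs}, and the runs contain $n-O(1)$ vertices. The edges of a run are its
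path edges and its edges to $a$ and $b$. Let $U$ be the number of orientations
of $T$ that agree with $\alpha$ at all vertices except possibly $a$ and $b$. We
first compare $r_\alpha(T)$ with $U$ and then bound $U$.

\case{Step 1. The condition at the hubs.}
Fix the directions of all edges that do not belong to runs. If any completions
are counted by $U$, their generating function is a product of polynomials
$g^\pm_\ell(s)$ from~\eqref{eq:run}, one for each run. The $\alpha$-orientations
among them are counted by a single coefficient. For $x=e^{i\vartheta}$ we have
$s=2\cos\vartheta$, and the ratio $|g^\pm_\ell(s)|/g^\pm_\ell(2)$ is at most
\[
 \min\Big\{1,\ \Big(\frac{1+2|\cos\vartheta|}3\Big)^\ell+O(3^{-\ell})\Big\}.
\]
Use the first bound for runs shorter than $\sqrt n$ and the second for the
others. By Fourier inversion, the fraction of completions that are
$\alpha$-orientations is at most
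\[
 \frac1{2\pi}\int_{-\pi}^{\pi}\Big(\frac{1+2|\cos\vartheta|}3\Big)^{n-O(\sqrt n)}d\vartheta
 +O(3^{-\sqrt n})=(1+o(1))\sqrt{\frac3{\pi n}} .
\]
With~\eqref{eq:wn} this gives $r_\alpha(T)\le(1+o(1))\,w_nU/3^{n-2}$.

\case{Step 2. The bound on $U$.}
Choose consecutive regular vertices $u_0,u_1,\dots,u_{\ell+1}$ with
$\ell=\Omega(n)$. Let $A$ consist of the path edges among $u_1,\dots,u_\ell$ and
the edges from these vertices to $a$ and $b$. By~\eqref{eq:run}, every
orientation of the other edges extends to $A$ in at most $(3^\ell+1)/2$
admissible ways. Let $U'$ be the number of orientations of the other edges that
agree with $\alpha$ outside $\{a,b,u_1,\dots,u_\ell\}$. Let $h_0$ be the
indicator vector of $\{0,1\}$, which has norm one. Recall that a simple
triangulation $P_i$ with $n_i$ inner vertices has $3n_i$ non-frame edges, and
that $2^{3n_i}\Phi(P_i)=3^{n_i}$.

Suppose that $ab$ is not an edge. Let $B$ be the product of the matrices of the
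regions from $u_\ell$ through $u_{\ell+1}$ around to $u_0$. These regions
include all defects, so $\|B\|\le1-\gamma$. Hence
\[
 U'=3^{n-2-\ell}\big((h_0B)(0)+(h_0B)(1)\big)\le2(1-\gamma)3^{n-2-\ell}.
\]

Suppose that $ab$ is an edge. Let $B'$ be the product of the matrices from
$u_\ell$ forward to the $ab$-region, which is itself excluded. Define $B''$ in
the same way from $u_1$ backward, using the reversed cyclic order. Both have
norm at most one. One of them includes a defect and so has norm at most
$1-\gamma$. The edge $ab$ contributes a factor $2$, and again
\[
 U'=2\cdot3^{n-2-\ell}(h_0B')(0)\,(h_0B'')(0)\le2(1-\gamma)3^{n-2-\ell}.
\]

In both cases $U\le(1+3^{-\ell})(1-\gamma)3^{n-2}$. Together with Step~1 this
proves~\eqref{eq:goal}, and the theorem follows with $\delta=\gamma/2$.
\end{proof}

\remark Theorem~\ref{thm:main} fails for $n=9$. Glue two octahedra along a
triangle. By Lemma~\ref{lem:oct}, the number of Eulerian orientations of the
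resulting triangulation is the coefficient of $(xyz)^3$ in $Q\,(3Q+4xyz)^2$.
This is $9\cdot56+24\cdot10+16\cdot2=776$, whereas $w_9=714$.

\section{Conclusions}\label{sec:concl}

For large $n$ we have found the maximum number of $\alpha$-orientations of a
planar map with $n$ vertices and the triangulations that attain it. Our proof
gives no reasonable value for $n_0$, so the exact value of $R(n)$ for small $n$
is not settled by it.

\medskip\noindent\textbf{Problem.} For which $n$ is $R(n)>w_n$?

\medskip
The extremal examples need vertices of unbounded out-degree, and they give no
lower bound for Schnyder woods. The growth rate of the maximum number of
Schnyder woods of a triangulation is now known to lie between $2.37$~\cite{FZ}
and $3$. Our reductions change $\alpha$, so they do not immediately profit from
the condition that all inner vertices have out-degree three.

\medskip\noindent\textbf{Problem.} Determine this growth rate. Is it attained by
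the triangular grid?

\end{document}
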